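\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\td}{\widetilde{\mathbf{d}}}
\newcommand{\te}{\widetilde{\mathbf{e}}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\hP}{\mathcal{P}}
\newcommand{\hU}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}

\title{The full phase diagram of higher spin vertex models on a strip}
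\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the density profile, the functional fluctuation limit and the large deviations of the stationary fused vertex model on a strip, along arbitrary down-right paths. The results hold in the whole phase diagram, including the shock region, the coexistence line and the singular parameters of the matrix product ansatz. The main step is a comparison theorem: off the two axes of the phase diagram, the stationary probability of every configuration is within a constant factor of its probability under an explicit two-layer measure, uniformly in the system size. The same proof shows that the stationary measure of the five-parameter open ASEP is within a constant factor of that of open TASEP.
\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Preface}
Stochastic vertex models on a strip are discrete-time counterparts of the open asymmetric simple exclusion process (ASEP). The fused, or spin-$\frac I2$, model was introduced by Yang \cite{Y23}. It contains the six-vertex model on a strip \cite{Y22} and the two-step Floquet dynamics of \cite{V}, and it is solved by a fused form of the matrix product ansatz \cite{DEHP}. The main asymptotic result \cite[Theorem 1.27]{Y23} is the limit of the mean arrow density. In terms of the boundary parameters $A,B,C,D$ recalled below, it assumes $AC<1$ (the fan region) and $A,C\notin\{1,q^{-1},q^{-2},\dots\}$. The shock region $AC>1$ is left open in \cite[Remark 1.29]{Y23}, and we know of no later treatment.

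Much more is known for open ASEP. Its fluctuations in the fan region were found in \cite{BW19}, following \cite{DEL}. The density profile in the shock region was obtained in \cite{WWY}, where the result on the coexistence line excludes the singular case $ABCD\in\{1,q^{-1},\dots\}$. For the totally asymmetric process (TASEP), a two-layer formula \cite{BZ}, related to the one in \cite{BCY}, yields the large deviation principle predicted in \cite{DLS}, as well as the fluctuations on the coexistence line \cite{BNW}. Hegde and Yang \cite{HY} transferred the large deviation principle to ASEP by a comparison with TASEP on the exponential scale. Recently Schmid and Yang proved total variation approximations in the fan region \cite{SY3}. They did the same in the shock region and on the coexistence line \cite{SY1,SY2} under Liggett's condition $B=D=-q$, starting from a formula of Bryc \cite{Bryc}.

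In this paper we remove both assumptions from the theorem of \cite{Y23}, and we replace the mean density by a law of large numbers, a functional limit theorem and a large deviation principle for the whole height function. These rest on a comparison, configuration by configuration and up to a constant factor, with an inhomogeneous version of the two-layer measure of \cite{BZ}. To our knowledge this comparison is new for open ASEP as well.

\subsection*{Outline of the introduction}
Section \ref{s:model} recalls the model and fixes its parameter range. Section \ref{s:comp} states the comparison theorem. Sections \ref{s:dens}, \ref{s:fluc} and \ref{s:ldp} contain the three limit theorems, and Section \ref{s:special} treats two special cases.

\subsection{The fused vertex model on a strip}\label{s:model}
Fix an integer $I\ge1$ and numbers $0<q<1$ and $0<\kappa<q^{(I-1)/2}$. Put
\[
\hU=\{\kappa q^{a-\frac{I+1}2}:1\le a\le I\}\subset(0,1),\qquad s=\min\hU,\qquad \hat z=z+z^{-1}\quad(z>0).
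\]
Each edge of the strip $\{(x,y)\in\mathbb Z^2:0\le y\le x\le y+N\}$ carries at most $I$ arrows, directed up or right. Every vertex samples its outgoing arrows given its incoming ones.

The sampling rule treats an edge as a bundle of $I$ lines, labelled by $\hU$, each holding at most one arrow. Arrows are conserved when lines $u$ and $u'$ cross. A lone arrow goes straight with probability $\frac{1-uu'}{1-quu'}$ if it is on one of the two lines (the horizontal one, in the bulk), and with $q$ times this probability if it is on the other. When a line $u$ is reflected at a boundary, its occupation changes with the following probabilities:
\begin{equation}\label{e:K}
\begin{array}{c|cc}
 &0\to1&1\to0\\ \hline
\text{left}&\dfrac{1-u^2\strut}{(1+Cu)(1+Du)}&\dfrac{-CD(1-u^2)}{(1+Cu)(1+Du)}\\[3mm]
\text{right}&\dfrac{-AB(1-u^2)}{(1+Au)(1+Bu)}&\dfrac{1-u^2}{(1+Au)(1+Bu)}
\end{array}
\end{equation}
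A fused vertex spreads the incoming arrows $q$-exchangeably over their bundles, passes them through an array of these elementary vertices, and counts the outgoing arrows. The array is square in the bulk. At a boundary it is triangular, with reflections on the diagonal. The weights are exactly those of \cite[Sections 1.4 and 2.1]{Y23}, and they enter our proofs only through Proposition \ref{p:stat}.

\begin{definition}
The boundary parameters are \emph{admissible} if $A,C\ge0$, $B,D\in(-1,0]$, and
\begin{equation}\label{e:adm}
s(1+xy)+x+y>0,\qquad 1+xy+s(x+y)>0\qquad\text{for }(x,y)=(A,B)\text{ and }(C,D).
\end{equation}
\end{definition}

Condition \eqref{e:adm} says that the probabilities \eqref{e:K} are less than $1$ at $u=s$. It is affine in $s$ and holds at $s=1$, so they are then less than $1$ for every $u\in\hU$. Every point $(A,C)\in[0,\infty)^2$ is admissible when $|B|$ and $|D|$ are small. Conversely, for $I=1$, any four probabilities in $(0,1)$ arise in \eqref{e:K} from admissible parameters.

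\begin{remark}\label{r:range}
The boundary parameters used in \cite{Y23} are
\[
\mathfrak a=\frac{-1}{C+D},\qquad \mathfrak b=\frac{-1}{A+B},\qquad \mathfrak c=\frac{CD}{C+D},\qquad \mathfrak d=\frac{AB}{A+B},
\]
and they are assumed there to be positive. The standing assumption of that paper thus amounts to admissibility together with $0<A<-B$ and $0<C<-D$. This forces $A,C<1$. The larger range above is needed for the high and low density phases to occur at all.
\end{remark}

A down-right path $\hP$ from the left boundary to the right boundary has $N$ outgoing edges $p_1,\dots,p_N\in\{\uparrow,\rightarrow\}$, where $p_i={\uparrow}$ exactly when the $i$-th step of $\hP$ is horizontal. Let $\tau_i$ be the number of arrows on $p_i$. Translating $\hP$ repeatedly by $(1,1)$ gives a Markov chain on $\{0,\dots,I\}^N$. For admissible parameters it has a unique stationary measure $\mu_\hP$ (Proposition \ref{p:stat}).

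\subsection{Comparison with a two-layer measure}\label{s:comp}
Let $n=NI$. For $1\le i\le N$ and $1\le a\le I$ set
\begin{equation}\label{e:u}
u_{(i-1)I+a}=\begin{cases}\kappa^{-1}q^{a-\frac{I+1}2},&p_i={\uparrow},\\ \kappa\, q^{a-\frac{I+1}2},&p_i={\rightarrow}.\end{cases}
\end{equation}
These numbers lie in $[s,1/s]$. A measure on configurations $\sigma\in\{0,1\}^n$ induces a law of $\tau$ through the block sums $\tau_i=\sigma_{(i-1)I+1}+\dots+\sigma_{iI}$. For $z>0$ let $\nu^z$ be the product measure with $\nu^z(\sigma_k=1)=z/(z+u_k)$. We write $\nu^z_{(i,j]}$ for its marginal on the sites $i<k\le j$.

For $\sigma,\xi\in\{0,1\}^n$ put $S_j=\sum_{k\le j}(\sigma_k-\xi_k)$ and $\min S=\min_{0\le j\le n}S_j$. Define
\begin{equation}\label{e:two}
\omega(\sigma,\xi)=\prod_{k=1}^nu_k^{1-\sigma_k-\xi_k},\qquad
\Phi^\circ(\sigma)=\sum_{\xi}\omega(\sigma,\xi)\,A^{S_n-\min S}\,C^{-\min S}.
\end{equation}
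Let $\mu^\circ_\hP$ be the law of $\tau$ induced by the probability measure proportional to $\Phi^\circ$. It does not depend on $B$ or $D$.

\begin{theorem}[Comparison]\label{t:comp}
Let the parameters be admissible, with $A,C>0$. There are constants $K$ and $N_0$ such that, for every $N\ge N_0$, every down-right path $\hP$ and every $\tau\in\{0,\dots,I\}^N$,
\[
K^{-1}\mu^\circ_\hP(\tau)\le\mu_\hP(\tau)\le K\mu^\circ_\hP(\tau).
\]
If $AC>1$, the same holds with $\mu_\hP^\circ$ replaced by the law induced by the mixture of single shocks
\[
\sum_{j=0}^nc_j\,\nu^{1/C}_{(0,j]}\otimes\nu^A_{(j,n]},\qquad c_j\propto\prod_{k\le j}\frac{\hat u_k+\hat C}{\hat u_k+\hat A}.
\]
\end{theorem}

The proof occupies Section \ref{sec:3}. The hypothesis $A,C>0$ cannot be dropped (Remark \ref{r:axes}). It is not needed in the three theorems below.

\subsection{Density profile and phase diagram}\label{s:dens}
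We call $\{A=C>1\}$ the coexistence line. Off this line we set
\begin{equation}\label{e:z}
z_0=\begin{cases}1,&A\le1,\ C\le1\quad\text{(maximal current phase and its boundary)},\\
A,&A>\max(1,C)\quad\text{(high density phase)},\\
1/C,&C>\max(1,A)\quad\text{(low density phase)}.\end{cases}
\end{equation}
Consider paths $\hP^N$ on strips of width $N\to\infty$. We assume that they have a limit shape: for some measurable $\lambda:[0,1]\to[0,1]$,
\begin{equation}\label{e:shape}
\frac1N\#\{i\le Nx:p_i={\uparrow}\}\longrightarrow\int_0^x\lambda(y)\,dy,\qquad 0\le x\le1.
\end{equation}
Every sequence of paths has a subsequence with this property. Define
\[
G(y)=\sum_{a=1}^I\frac{y}{y+q^{a-\frac{I+1}2}},\qquad
\fh_z(x)=\int_0^x\bigl(\lambda(y)G(z\kappa)+(1-\lambda(y))G(z/\kappa)\bigr)dy.
\]
The height function $h_N\in C[0,1]$ is the linear interpolation of $h_N(k/N)=\frac1N\sum_{i\le k}\tau_i$, where $\tau$ has law $\mu_{\hP^N}$. Below, $U$ is a uniform random variable on $[0,1]$.

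\begin{theorem}[Density profile]\label{t:dens}
Let the parameters be admissible. Off the coexistence line, $h_N\to\fh_{z_0}$ uniformly, in probability. On the coexistence line, $h_N$ converges in distribution in $C[0,1]$ to
\[
x\longmapsto\fh_{1/A}(x\wedge U)+\fh_A(x)-\fh_A(x\wedge U).
\]
If one assumes only that the proportion of horizontal steps of $\hP^N$ tends to $\bar\lambda$, then
\[
\lim_{N\to\infty}\EE\Bigl[\frac1N\sum_{i=1}^N\tau_i\Bigr]=
\begin{cases}\bar\varrho(z_0)&\text{off the coexistence line},\\
\frac12\bigl(\bar\varrho(A)+\bar\varrho(1/A)\bigr)&\text{on the coexistence line},\end{cases}
\]
where $\bar\varrho(z)=\bar\lambda G(z\kappa)+(1-\bar\lambda)G(z/\kappa)$.
\end{theorem}

For $AC<1$ and $A,C\notin\{1,q^{-1},\dots\}$, the last limit is the formula of \cite[Theorem 1.27]{Y23}.

\subsection{Fluctuations}\label{s:fluc}
The mean of $\tau_i$ under $\nu^z$ is $\varrho_i(z)=G(z\kappa)$ if $p_i={\uparrow}$, and $\varrho_i(z)=G(z/\kappa)$ otherwise. Off the coexistence line put $z_i=z_0$ for all $i\ge1$. On the line we locate the shock as in \cite{BNW}. Let $k_N$ be the smallest minimizer in $\{0,\dots,N\}$ of
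\[
k\longmapsto\sum_{i\le k}\Bigl(\tau_i-\tfrac12\bigl(\varrho_i(A)+\varrho_i(1/A)\bigr)\Bigr),
\]
and put $z_i=1/A$ for $i\le k_N$ and $z_i=A$ for $i>k_N$. In all cases let $\zeta_N\in C[0,1]$ be the linear interpolation of
\[
\zeta_N(k/N)=N^{-1/2}\sum_{i\le k}\bigl(\tau_i-\varrho_i(z_i)\bigr).
\]
We also set
\begin{gather*}
P(x,t)=\sum_{u\in\hU}\Bigl(\lambda(x)\log\frac{1+ue^t}{1+u}+(1-\lambda(x))\log\frac{u+e^t}{u+1}\Bigr),\\
V_z(x)=\int_0^x\partial_t^2P(y,\log z)\,dy,\qquad v=\sum_{u\in\hU}\frac1{\hat u+2}.
\end{gather*}

\begin{theorem}[Fluctuations]\label{t:fluc}
Let the parameters be admissible. The following limits hold in distribution for the uniform topology. In each case $\BB$ is a standard Brownian motion, independent of the other random variables in the limit.
\begin{enumerate}
\item In the high and low density phases, and at $A=C=1$, we have $\zeta_N\Rightarrow\BB\circ V_{z_0}$.
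\item On the coexistence line, $(k_N/N,\zeta_N)\Rightarrow(U,\BB\circ V^U)$, where
\[V^y(x)=V_{1/A}(x\wedge y)+V_A(x)-V_A(x\wedge y).\]
\item If $A,C\le1$ and $AC<1$, then $\zeta_N\Rightarrow\sqrt{v/2}\,(\BB+\XX)$. Here $\XX$ is a Brownian excursion if $A,C<1$, a Brownian meander $\BB^{\rm me}$ if $A=1$, and $\XX(x)=\BB^{\rm me}(1-x)-\BB^{\rm me}(1)$ if $C=1$.
\end{enumerate}
Moreover, in the high density phase there are $K<\infty$ and $\theta<1$ such that, for all $m<N$ and all $\hP$, the law of $(\tau_i)_{i>m}$ is within total variation distance $K\theta^m$ of its law under $\nu^A$. In the low density phase the same holds for $(\tau_i)_{i\le N-m}$ and $\nu^{1/C}$.
\end{theorem}

Note that the limit in (3) does not depend on the shape of the path. Theorems \ref{t:dens} and \ref{t:fluc} are proved in Section \ref{sec:4}.

\subsection{Large deviations}\label{s:ldp}
Let $\mathcal H\subset C[0,1]$ be the compact set of Lipschitz functions with $f(0)=0$ and $0\le f'\le I$. Put $z_*=\max(1,A,C)$ and $L(x,r)=\sup_{t\in\mathbb R}(rt-P(x,t))$. For $f\in\mathcal H$ and a bounded measurable function $t$, let
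\[
\mathcal J(f,t)=\int_0^1\bigl(L(x,f'(x))-t(x)f'(x)-P(x,-t(x))\bigr)dx+\sum_{u\in\hU}\log\frac{\hat u+\hat z_*}{\hat u+2}.
\]
If $A,C>0$, let $t_y$ be the function equal to $-\log C$ on $[0,y]$ and to $\log A$ on $(y,1]$. If $AC<1$, let $\mathcal T$ be the set of bounded nonincreasing functions with $\log A\le t\le-\log C$, where $\log0=-\infty$.

\begin{theorem}[Large deviations]\label{t:ldp}
For all admissible parameters, $h_N$ satisfies the large deviation principle in $\mathcal H$ with speed $N$ and rate function
\[
\mathcal I(f)=\min_{0\le y\le1}\mathcal J(f,t_y)\quad\text{if }AC\ge1,\qquad\qquad
\mathcal I(f)=\sup_{t\in\mathcal T}\mathcal J(f,t)\quad\text{if }AC<1.
\]
\end{theorem}

This is the higher spin form of the functional of Derrida, Lebowitz and Speer \cite{DLS}. The proof is in Section \ref{sec:5}.

\begin{remark}
All parameters are fixed as $N\to\infty$, and our constants are not uniform in them. For $I\ge2$ we do not examine whether the fused weights can be stochastic when the elementary ones are not.
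\end{remark}

\subsection{Two-step Floquet dynamics and open ASEP}\label{s:special}
The asymmetric open Floquet dynamics of \cite{V} is the chain on the zig-zag path \cite[Section 1.8]{Y23}. The four theorems therefore apply to it, with $\lambda\equiv\frac12$.

Open ASEP on $N$ sites has jump rates $1$ to the right and $q$ to the left. Its entry and exit rates are $\alpha,\gamma$ at the left end and $\delta,\beta$ at the right end. Any $\alpha,\beta>0$ and $\gamma,\delta\ge0$ can be written as
\[
\alpha=\frac{1-q}{(1+C)(1+D)},\quad\gamma=-CD\alpha,\quad\beta=\frac{1-q}{(1+A)(1+B)},\quad\delta=-AB\beta,
\]
with $A,C\ge0$ and $B,D\in(-1,0]$. This process corresponds formally to $I=\kappa=s=1$, where \eqref{e:adm} always holds. Our proofs include this case (Remark \ref{r:asep}). By \cite{BZ}, \eqref{e:two} then gives the stationary measure of open TASEP.

\begin{corollary}\label{c:asep}
Let $\mu_N$ be the stationary measure of open ASEP with $0<q<1$ and $A,C>0$. Let $\mu_N^\circ$ be that of open TASEP with entry rate $1/(1+C)$ and exit rate $1/(1+A)$. There is a constant $K$ such that
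\[
K^{-1}\le\mu_N(\tau)/\mu_N^\circ(\tau)\le K\qquad\text{for all }N\ge1\text{ and }\tau\in\{0,1\}^N.
\]
\end{corollary}

For open ASEP, Theorem \ref{t:dens} also removes the non-singularity assumption of \cite{WWY} on the coexistence line. Theorem \ref{t:fluc} removes Liggett's condition from the fluctuation limit of \cite{SY2} and from the product approximation of \cite{SY1}. The limits in Theorem \ref{t:fluc}(1) and (3) for open ASEP are those of \cite{BW19,WWY}, and its large deviation principle is due to \cite{HY}.

\subsection*{Outline of the paper}
Section \ref{sec:2} normalizes the matrix ansatz so that it is an entire function of the boundary parameters. Section \ref{sec:3} proves the comparison theorem by removing first $B,D$ and then $q$ from the algebra. Section \ref{sec:4} treats the density profile and the fluctuations, and Section \ref{sec:5} the large deviations.

The constants $K,c>0$ and $\theta\in(0,1)$ may change from line to line. They do not depend on $n$, on the configuration, or on the choice of $u_k\in[s,1/s]$. We write $X\asymp Y$ for $cY\le X\le KY$. We use the notation $(x)_k=\prod_{j=0}^{k-1}(1-xq^j)$ and $(x,y,\dots)_k=(x)_k(y)_k\cdots$.

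\section{The matrix ansatz in the full parameter range}\label{sec:2}
We work with a linear functional on the algebra of the ansatz, as in \cite{BS}. Section \ref{s:func} constructs it, and Section \ref{s:stat} identifies it with the stationary measure. In Sections \ref{sec:2} and \ref{sec:3}, $s\in(0,1]$ and $u_1,\dots,u_n\in[s,1/s]$ are arbitrary unless a path is mentioned.

\subsection{An entire boundary functional}\label{s:func}
Let $\mathcal A$ be the algebra generated by $\bd,\be$ with the relation
\begin{equation}\label{e:alg}
\bd\be=q\,\be\bd+1-q.
\end{equation}
It has basis $\be^a\bd^b$, $a,b\ge0$. A \emph{boundary functional} is a linear map $\phi:\mathcal A\to\mathbb C$ such that, for all $X\in\mathcal A$,
\begin{equation}\label{e:bdry}
\phi\bigl((\be+CD\bd-C-D)X\bigr)=0=\phi\bigl(X(\bd+AB\be-A-B)\bigr).
\end{equation}
The elements $\td=s+\bd$ and $\te=s+\be$ satisfy
\begin{equation}\label{e:tilde}
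\td\,\te=q\,\te\,\td+(1-q)(1-s^2+s\td+s\te).
\end{equation}
All coefficients here are nonnegative. Hence the cone $\mathcal C$ of nonnegative combinations of the $\te^a\td^b$ is closed under multiplication.

For a boundary functional put $m_{a,b}=\phi(\te^a\td^b)$. Let $c_L=s(1+CD)+C+D$ and $c_R=s(1+AB)+A+B$. By \eqref{e:bdry} and \eqref{e:tilde},
\begin{equation}\label{e:rec}
\begin{aligned}
m_{a+1,b}&=-CDq^am_{a,b+1}+c_Lm_{a,b}-CD\,R_{a,b},\\
m_{a,b+1}&=-ABq^bm_{a+1,b}+c_Rm_{a,b}-AB\,R'_{a,b}.
\end{aligned}
\end{equation}
Here $R_{a,b}$ and $R'_{a,b}$ are combinations of the $m_{a',b'}$ with $a'+b'\le a+b$, whose coefficients are nonnegative and independent of $A,B,C,D$. This linear system for $(m_{a+1,b},m_{a,b+1})$ has determinant $1-ABCDq^{a+b}$. By induction, there are polynomials $Q_{a,b}$ such that every boundary functional satisfies
\begin{equation}\label{e:poly}
(ABCD)_{a+b}\,m_{a,b}=\phi(1)\,Q_{a,b}(A,B,C,D).
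\end{equation}
In particular $\phi(1)$ determines $\phi$ when $|ABCD|<1$.

For existence we use the $q$-oscillator representation \cite{Sas,USW}. The Rogers--Szeg\H{o} polynomials $r_k(x,y)=\sum_{l=0}^k\binom kl_qx^ly^{k-l}$ satisfy (see \cite[Section 13.1]{Ism})
\begin{gather}
\sum_{k\ge0}\frac{r_k(x,y)}{(q)_k}z^k=\frac1{(xz,yz)_\infty},\qquad r_{k+1}=(x+y)r_k-xy(1-q^k)r_{k-1},\label{e:RS}\\
\sum_{k\ge0}\frac{r_k(A,B)\,r_k(C,D)}{(q)_k}=\frac{(ABCD)_\infty}{(AC,AD,BC,BD)_\infty}.\label{e:mehler}
\end{gather}
The last series converges absolutely on $\mathcal D=\{\max(|A|,|B|)\max(|C|,|D|)<1\}\subset\mathbb C^4$. Represent $\mathcal A$ by band matrices indexed by $k\ge0$, with $\langle k|\bd=\langle k+1|$ and $\langle k|\be=(1-q^k)\langle k-1|$. On $\mathcal D$ define
\begin{equation}\label{e:fock}
\phi(X)=(AC,AD,BC,BD)_\infty\sum_{k,l\ge0}w_k\,\langle k|X|l\rangle\, r_l(A,B),\qquad w_k=\frac{r_k(C,D)}{(q)_k}.
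\end{equation}
By \eqref{e:RS} this is a boundary functional, and by \eqref{e:mehler} we have $\phi(1)=(ABCD)_\infty$. Thus \eqref{e:poly} gives $m_{a,b}=(ABCDq^{a+b})_\infty Q_{a,b}$, which is entire.

From now on $\phi=\phi_{A,B,C,D}$ denotes this extension to $\mathbb C^4$. It satisfies \eqref{e:bdry} everywhere. We abbreviate
\[
\psi_{x,y}=\phi_{x,0,y,0},\qquad\chi_z=\psi_{z,1/z}.
\]
Then $\psi_{x,y}(\be^a\bd^b)=y^ax^b$, and $\chi_z$ is the algebra homomorphism given by $\bd\mapsto z$, $\be\mapsto1/z$. On $\mathcal C$, the functional $\psi_{x,y}$ is nondecreasing in $x,y\ge0$.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If the parameters are admissible and $ABCD<1$, then $\phi>0$ on $\mathcal C\setminus\{0\}$.
\item Let $\dagger$ be the anti-automorphism exchanging $\bd$ and $\be$. Then $\phi_{A,B,C,D}(X)=\phi_{C,D,A,B}(X^\dagger)$.
\item Let $A\ne0$, $\phi'=\phi_{qA,B,C,D}$ and $\gamma_0=(AC-1)(1-AD)/A$. Then
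\[
\phi(X\be)=A^{-1}\phi(X)+\gamma_0\phi'(X),\qquad\phi(X\bd)=A\phi(X)-AB\gamma_0\phi'(X).
\]
In particular $\phi=(BD)_\infty\chi_A$ when $AC=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), solve \eqref{e:rec} inductively. The determinant and the numbers $c_L,c_R,m_{0,0}$ are positive, while $-AB$ and $-CD$ are nonnegative.

By analyticity it suffices to prove (2) and (3) on $\mathcal D$. The two sides of (2) are boundary functionals for the same parameters, with the same value at $1$, so they agree. For (3), the generating function in \eqref{e:RS} gives
\[r_l(A,B)-A(1-q^l)r_{l-1}(A,B)=r_l(qA,B).\]
Hence $\phi(X(1-A\be))=(1-AC)(1-AD)\phi'(X)$ by \eqref{e:fock}. This is the first identity. The second follows from it and \eqref{e:bdry}.
\end{proof}

\subsection{The stationary measure}\label{s:stat}
Let $\sM_0(u)=u+\be$ and $\sM_1(u)=u^{-1}+\bd$. For $\sigma\in\{0,1\}^n$ put
\[
\sM_\sigma=\sM_{\sigma_1}(u_1)\cdots\sM_{\sigma_n}(u_n),\qquad\Phi(\sigma)=\phi(\sM_\sigma),\qquad
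Z=\sum_\sigma\Phi(\sigma)=\phi\Bigl(\prod_{k=1}^n(\hat u_k+\bd+\be)\Bigr).
\]
Since $u_k^{\pm1}\ge s$, we have $\sM_\sigma\in\mathcal C$. A one-site computation gives
\begin{equation}\label{e:chi}
\chi_z(\sM_\sigma)=\nu^z(\sigma)\prod_k(\hat u_k+\hat z).
\end{equation}
Expanding the product gives
\begin{equation}\label{e:expand}
\sM_\sigma=\sum_\xi\omega(\sigma,\xi)\,X_S,
\end{equation}
where the $k$-th factor of the word $X_S$ is $\bd$, $1$ or $\be$ according as $S_k-S_{k-1}$ equals $1$, $0$ or $-1$.

By Lemma \ref{l:basic}(2), $\Phi$ is invariant under the \emph{reflection}
\[
\sigma_k\mapsto1-\sigma_{n+1-k},\qquad u_k\mapsto1/u_{n+1-k},\qquad(A,B)\leftrightarrow(C,D).
\]
So is $\Phi^\circ$. Reflection preserves the class of sequences \eqref{e:u}.

\begin{proposition}\label{p:stat}
For admissible parameters, the chain on $\hP$ has a unique stationary measure. If the $u_k$ are given by \eqref{e:u} and $Z\ne0$, this measure is induced by $\Phi/Z$.
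\end{proposition}
\begin{proof}
With positive probability, during a given time step all arrows go straight at the bulk vertices, the left boundary conserves arrows, and the right boundary emits none. Finitely many such steps empty the system. The empty configuration is therefore accessible from every state, which gives uniqueness.

By \cite[Theorem 1.24]{Y23}, in the range of Remark \ref{r:range} the block sums of the weights $\langle W|\sM_\sigma|V\rangle$ are stationary, for any representation of \eqref{e:alg} whose boundary vectors obey the relations in \eqref{e:bdry}. This range is a nonempty open subset of $\mathbb R^4\cap\mathcal D$. On it \eqref{e:fock} is such a representation, and $Z>0$ by Lemma \ref{l:basic}(1). The transition probabilities are rational in $A,B,C,D$, and their denominators are products of those in \eqref{e:K}. After clearing denominators, the stationarity equations for the block sums of $\Phi$ are identities between entire functions. They hold on an open subset of $\mathbb R^4$, hence everywhere.
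\end{proof}

\begin{remark}\label{r:asep}
The same continuation, started from the matrix ansatz of \cite{DEHP}, shows that $\Phi/Z$ with $u_k\equiv1$ is the stationary measure of open ASEP whenever $Z\ne0$. The dynamics is not used again, so all that follows applies to open ASEP.
\end{remark}

\section{Comparison with the two-layer measure}\label{sec:3}
Section \ref{s:BD} compares $\phi$ with $\psi_{A,C}$. Sections \ref{s:shock} and \ref{s:fan} compare $\psi_{A,C}$ with $\Phi^\circ$ in the shock and fan regions, and Section \ref{s:concl} concludes.

We start with an elementary inequality. Let $0<1/C<z<A$. There is $\theta<1$ such that every product $X$ of $k$ factors $\sM_0(u)$ or $\sM_1(u)$, with arguments in $[s,1/s]$, satisfies
\begin{equation}\label{e:convex}
\chi_z(X)\le\theta^k\bigl(\chi_{1/C}(X)+\chi_A(X)\bigr).
\end{equation}
Indeed, write $z=A^p(1/C)^{1-p}$ with $0<p<1$. For a single factor $M$, the function $\log\chi_z(M)$ is strictly convex in $\log z$. By compactness in $u$ we get $\chi_z(M)\le\theta\chi_A(M)^p\chi_{1/C}(M)^{1-p}$. Multiplying these bounds gives \eqref{e:convex}.

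\subsection{Removing $B$ and $D$}\label{s:BD}
For $A\ge0\ge B$, the numbers $r_k(A,B)$ are the moments of a probability measure $\rho_{A,B}$. If $AB=0$ it is the point mass at $A+B$. Otherwise it is the Al-Salam--Carlitz measure (\cite{AC}, \cite[Section 18.1]{Ism}), with masses
\[
\rho_{A,B}(Aq^j)=\frac{q^j}{(B/A)_\infty(q,qA/B)_j},\qquad
\rho_{A,B}(Bq^j)=\frac{q^j}{(A/B)_\infty(q,qB/A)_j},\qquad j\ge0.
\]
In particular $\rho_{A,B}(A)>0$ whenever $A>0$. For atoms $x$ of $\rho_{A,B}$ and $y$ of $\rho_{C,D}$ define
\[
\pi(x,y)=\rho_{A,B}(x)\,\rho_{C,D}(y)\,\frac{(AC,AD,BC,BD)_\infty}{(xy)_\infty}.
\]
The denominator is a tail of one of the four products in the numerator, and we cancel it before evaluating. The quotient is then bounded uniformly in $x,y$, so $\sum|\pi(x,y)|<\infty$.

\begin{lemma}\label{l:mix}
For $A,C\ge0\ge B,D$ we have $\phi=\sum_{x,y}\pi(x,y)\,\psi_{x,y}$.
\end{lemma}
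\begin{proof}
Fix $X\in\mathcal A$. For small $t$, insert $r_l(tA,tB)=\sum_x\rho_{A,B}(x)(tx)^l$ and $r_k(C,D)=\sum_y\rho_{C,D}(y)y^k$ into \eqref{e:fock}. The sums converge absolutely. Applying \eqref{e:fock} again, to $\psi_{tx,y}$, gives
\[
\phi_{tA,tB,C,D}(X)=\sum_{x,y}\rho_{A,B}(x)\rho_{C,D}(y)\frac{(tAC,tAD,tBC,tBD)_\infty}{(txy)_\infty}\,\psi_{tx,y}(X).
\]
The quotient and $\psi_{tx,y}(X)$ are entire in $t$, and they are bounded on compact sets uniformly in $x,y$. So both sides are entire in $t$, and we may take $t=1$.
\end{proof}

\begin{lemma}\label{l:mab}
Let the parameters be admissible and put $\bar m_{a,b}=m_{a,b}(s+C)^{-a}(s+A)^{-b}$.
\begin{enumerate}
\item We have $|\bar m_{a,b}|\le K$ for all $a,b$.
\item If $A>0$, then for each $a$ the limit $\lim_{b\to\infty}\bar m_{a,b}$ exists and is positive.
\item If $A,C>0$, there is $a_0$ such that $\bar m_{a,b}\ge c$ whenever $a+b\ge a_0$. If also $ABCD<1$, one can take $a_0=0$.
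\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{l:mix},
\[
\bar m_{a,b}=\sum_{x,y}\pi(x,y)\Bigl(\frac{s+y}{s+C}\Bigr)^a\Bigl(\frac{s+x}{s+A}\Bigr)^b.
\]
Since $2s+A+B>c_R>0$, we have $|s+x|<s+A$ for $x\in[B,A)$. Likewise $|s+y|<s+C$ for $y\in[D,C)$. This proves (1).

Let $A>0$. As $b\to\infty$, the numbers $\bar m_{a,b}$ converge, uniformly in $a$, to
\[
\ell_a=\sum_y\pi(A,y)\Bigl(\frac{s+y}{s+C}\Bigr)^a=\rho_{A,B}(A)\,(BC,BD)_\infty\,\frac{\phi_{A,0,C,D}(\te^a)}{(s+C)^a}.
\]
The second equality is Lemma \ref{l:mix} for $(A,0,C,D)$. These parameters are admissible and their product is $0$. Hence $\ell_a>0$ by Lemma \ref{l:basic}(1), which proves (2).

If also $C>0$, then as $a\to\infty$,
\[\ell_a\to\pi(A,C)=\rho_{A,B}(A)\rho_{C,D}(C)(AD,BC,BD)_\infty>0.\]
Thus $\inf_a\ell_a>0$, and $\bar m_{a,b}\ge c$ for all $a$ once $b$ is large. By reflection the same holds for all $b$ once $a$ is large. If $ABCD<1$, the finitely many remaining terms are positive by Lemma \ref{l:basic}(1).
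\end{proof}

\begin{proposition}\label{p:BD}
For admissible parameters, $|\Phi(\sigma)|\le K\psi_{A,C}(\sM_\sigma)$. If $A,C>0$ and $n$ is large, then $\Phi(\sigma)\asymp\psi_{A,C}(\sM_\sigma)$.
\end{proposition}
\begin{proof}
Write $\sM_\sigma=\sum_{a+b\le n}g_{a,b}\te^a\td^b$ with $g_{a,b}\ge0$. Then
\begin{equation}\label{e:g}
\Phi(\sigma)=\sum g_{a,b}\,m_{a,b},\qquad\psi_{x,y}(\sM_\sigma)=\sum g_{a,b}(s+y)^a(s+x)^b.
\end{equation}
Lemma \ref{l:mab} gives everything except the lower bound when $ABCD\ge1$. In that case $AC>1$. Take $z=\sqrt{A/C}$. By \eqref{e:g}, \eqref{e:convex} and the monotonicity of $\psi$,
\[
\sum_{a+b<a_0}g_{a,b}\le K\chi_z(\sM_\sigma)\le K\theta^n\bigl(\psi_{1/C,C}(\sM_\sigma)+\psi_{A,1/A}(\sM_\sigma)\bigr)\le2K\theta^n\psi_{A,C}(\sM_\sigma).
\]
Together with Lemma \ref{l:mab}(3), this gives $\Phi(\sigma)\ge(c-K\theta^n)\psi_{A,C}(\sM_\sigma)$.
\end{proof}

\subsection{Removing $q$ in the shock region}\label{s:shock}
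Let $A,C>0$ and $t=AC$. We read \eqref{e:alg} as a random rule: replace the leftmost factor $\bd\be$ of a word by $\be\bd$ with probability $q$, and delete it otherwise. Neither move changes the final height of the associated path or raises its minimum. Repeating until no such factor is left, we obtain
\[
X_S=\EE\bigl[\be^{\Delta-\min S}\,\bd^{\Delta+S_n-\min S}\bigr]
\]
for a random integer $\Delta\ge0$ whose law depends only on $S$ and $q$. Hence
\begin{equation}\label{e:Delta}
\psi_{A,C}(X_S)=A^{S_n}t^{-\min S}\,\EE\,t^\Delta.
\end{equation}
The factor $\EE\,t^\Delta$ is the analogue of the polynomial of \cite{Bryc}, which is given a probabilistic meaning in \cite{SY1}. By \eqref{e:two} and \eqref{e:expand},
\begin{equation}\label{e:easy}
\psi_{A,C}(\sM_\sigma)\ge\Phi^\circ(\sigma)\quad\text{if }t\ge1,\qquad\qquad\psi_{A,C}(\sM_\sigma)\le\Phi^\circ(\sigma)\quad\text{if }t\le1.
\end{equation}
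The reverse inequalities will come from the summation over $\xi$.

Write $\sM_{(i,j]}$ for the product of the factors of $\sM_\sigma$ with indices in $(i,j]$, and put $F_j=\chi_{1/C}(\sM_{(0,j]})\,\chi_A(\sM_{(j,n]})$.

\begin{proposition}\label{p:shock}
If $AC>1$, then $\psi_{A,C}(\sM_\sigma)\asymp\Phi^\circ(\sigma)\asymp\sum_{j=0}^nF_j$.
\end{proposition}
\begin{proof}
For $1/C<z<A$ and $i\le j$ let
\[F_{i,j}(z)=\chi_{1/C}(\sM_{(0,i]})\,\chi_z(\sM_{(i,j]})\,\chi_A(\sM_{(j,n]}).\]
By \eqref{e:convex} we have $F_{i,j}(z)\le\theta^{j-i}(F_i+F_j)$. Therefore
\begin{equation}\label{e:Fij}
\sum_{i\le j}F_{i,j}(z)\le K\sum_jF_j.
\end{equation}

We first show that $\psi_{A,C}(\sM_\sigma)\le K\sum_jF_j$, by induction on the least $l$ with $q^lAC\le1$. Iterating Lemma \ref{l:basic}(3) with $B=D=0$ gives
\[
\psi_{A,C}(\sM_\sigma)=F_0+\gamma_0\sum_{j:\sigma_j=0}\psi_{qA,C}(\sM_{(0,j-1]})\,\chi_A(\sM_{(j,n]}).
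\]
If $qAC\le1$, then $\psi_{qA,C}\le\psi_{1/C,C}=\chi_{1/C}$ on $\mathcal C$, so the $j$-th term is at most $KF_{j-1}$. If $qAC>1$, the induction hypothesis for $(qA,C)$ bounds the $j$-th term by $K\sum_{i\le j-1}F_{i,j-1}(qA)$, and \eqref{e:Fij} applies.

Next we show that $\sum_jF_j\le K\Phi^\circ(\sigma)$. Put $Y_j=C^{-S_j}A^{S_n-S_j}$. For $i\le j$,
\[
F_j=\sum_\xi\omega Y_j,\qquad F_{i,j}\bigl(\sqrt{A/C}\bigr)=\sum_\xi\omega\sqrt{Y_iY_j},\qquad\Phi^\circ(\sigma)=\sum_\xi\omega\max_jY_j.
\]
The Cauchy--Schwarz inequality and \eqref{e:Fij} give
\[
\sum_jF_j\le\sum_\xi\omega\Bigl(\max_j\sqrt{Y_j}\Bigr)\Bigl(\sum_j\sqrt{Y_j}\Bigr)\le\Phi^\circ(\sigma)^{1/2}\Bigl(K\sum_jF_j\Bigr)^{1/2}.
\]
This is the required bound. With \eqref{e:easy}, the proposition follows.
\end{proof}

\subsection{Removing $q$ in the fan region}\label{s:fan}
The next lemma shows that, on average, $S$ spends a bounded time near its minimum, whatever the first layer $\sigma$ is. Put $\bar S_j=S_j-\min S$.

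\begin{lemma}\label{l:local}
Let $t\in(0,1)$ and $\varepsilon\in(0,\frac12)$. Fix $\sigma\in\{0,1\}^n$ and a product measure $\nu$ on $\xi\in\{0,1\}^n$ with $\varepsilon\le\nu(\xi_k=1)\le1-\varepsilon$ for all $k$. Let $\QQ$ be the probability measure proportional to $t^{-\min S}\nu$. Then for all integers $h\ge1$,
\[
\mathcal N_h:=\sum_{j=0}^n\QQ(\bar S_j\le h)\le Kh^4,
\]
where $K$ depends only on $t$ and $\varepsilon$.
\end{lemma}
\begin{proof}
Let $h\ge h_0$, where $h_0=h_0(t,\varepsilon)$ is large, and put $T=h^3$. Fix $j$ with $T\le j\le n-T$. Let $E_j$ be the event that all minimizers of $S$ lie in the open interval $(j-T,j+T)$. We claim that
\begin{equation}\label{e:claim}
\QQ(\bar S_j\le h)\le Kh\,\QQ(E_j)+2e^{-ch}\,\QQ(\bar S_j\le3h^3).
\end{equation}

\emph{Step 1: a sampling scheme.} Consider the $T$ pairs $(\xi_{j+1-i},\xi_{j+i})$, $1\le i\le T$, and let $\mathcal F$ be generated by the remaining bits. Under $\nu$, each pair takes each of the values $(1,0)$ and $(0,1)$ with probability at least $\varepsilon^2$. We can therefore sample the pairs as follows.

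Mark each pair independently with probability $2\varepsilon^2$, and draw the unmarked pairs from their residual laws. Put the $m$ marked pairs in a uniformly random order. Draw $k$ from the $\mathrm{Binomial}(m,\frac12)$ law. Give the first $k$ marked pairs the value $(1,0)$ and the other marked pairs the value $(0,1)$. We extend $\QQ$ to this larger space by using the same density.

Changing one bit of $\xi$ changes each of $\min S$ and $\bar S_j$ by at most $1$. So, given $\mathcal F$ and the marks and values of all other pairs, a pair is marked with $\QQ$-probability at least $2\varepsilon^2t^2$. Comparison with a binomial variable gives
\begin{equation}\label{e:marks}
\QQ(m<\varepsilon^2t^2T\mid\mathcal F)\le e^{-cT}.
\end{equation}

\emph{Step 2: a one-dimensional estimate.} Condition on all the sampling variables except $k$, and suppose that $m\ge\varepsilon^2t^2T$. The conditional law of $k$ is $p(k)\propto\binom mkg(k)$, where $g(k)=t^{-\min S}$. Increasing $k$ by one lowers $S$ by one on a subinterval of $(j-T,j+T)$ that contains $j$, and leaves $S$ unchanged elsewhere. Thus $tg(k)\le g(k+1)\le g(k)$.

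Let $k^*$ be the least $k$ for which $E_j$ holds, with $k^*=\infty$ if there is none. Then $E_j=\{k\ge k^*\}$. For $k<k^*$ the minimum of $S$ is attained outside $(j-T,j+T)$, so $g$ is constant on $\{k<k^*\}$.

Put $k_1=\lfloor m/2+m/h\rfloor$. Consider a value $k<k^*$ with $\bar S_j\le h$ and $k+h+1\le k_1$. Increasing it by $h+1$ takes $S_j$ below the minimum of $S$ outside $(j-T,j+T)$. Hence $k^*\le k+h+1\le k_1$. In particular there are at most $h+1$ such values. For $l<k_1$ we have $\binom ml/\binom m{l+1}=\frac{l+1}{m-l}\le\frac{h+2}{h-2}$. Each such value therefore satisfies
\[
p(k)\le t^{-1}\Bigl(\frac{h+2}{h-2}\Bigr)^{h+1}p(k^*)\le Kp(k^*).
\]

It remains to consider $k>k_1-h-1$. Since $m/h\ge\varepsilon^2t^2h^2$, these values exceed $m/2+m/(2h)$ if $h_0$ is large. As $g$ is nonincreasing, $p$ is stochastically dominated by the $\mathrm{Binomial}(m,\frac12)$ law. By Hoeffding's inequality, these values have total probability at most $e^{-m/(2h^2)}\le e^{-ch}$.

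Adding the values $k\ge k^*$ and using \eqref{e:marks}, we obtain
\[
\QQ(\bar S_j\le h\mid\mathcal F)\le Kh\,\QQ(E_j\mid\mathcal F)+2e^{-ch}.
\]
On the $\mathcal F$-measurable event where the left side is positive, $\bar S_j\le h+2T\le3h^3$ for all values of the $2T$ paired bits. Integrating over this event proves \eqref{e:claim}.

\emph{Step 3: summation.} At most $2T$ of the events $E_j$ occur simultaneously, and at most $2T$ indices $j$ were excluded at the start. Summing \eqref{e:claim} gives
\[
\mathcal N_h\le Kh^4+2e^{-ch}\mathcal N_{3h^3},\qquad h\ge h_0.
\]
Enlarge $h_0$ so that $162h^8e^{-ch}\le\frac12$ for $h\ge h_0$. The number $\mathcal M=\sup_{h\ge h_0}\mathcal N_h/h^4$ is finite because $\mathcal N_h\le n+1$, and it satisfies $\mathcal M\le K+\mathcal M/2$. Hence $\mathcal M\le2K$. The values $h<h_0$ follow by monotonicity.
\end{proof}

\begin{proposition}\label{p:fan}
If $0<AC\le1$, then $\psi_{A,C}(\sM_\sigma)\asymp\Phi^\circ(\sigma)$.
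\end{proposition}
\begin{proof}
By \eqref{e:easy}, only the lower bound for $t=AC<1$ is needed. Iterate Lemma \ref{l:basic}(3) for $\psi_{1,1/q}$, noting that $\psi_{q,1/q}=\chi_q$. This gives
\[
\psi_{1,1/q}(X_S)=1+(q^{-1}-1)\sum_{j:S_j<S_{j-1}}q^{S_{j-1}}\le\sum_{j=0}^nq^{S_j}.
\]
By \eqref{e:Delta}, this says that $\EE\,q^{-\Delta}\le\sum_jq^{\bar S_j}$ for each fixed $S$.

Now draw $\xi$ from the measure $\QQ\propto\omega(\sigma,\xi)A^{S_n}t^{-\min S}$, and then draw $\Delta$. As a function of $\xi$, the weight $\omega A^{S_n}$ is proportional to $\nu^{1/A}$, so Lemma \ref{l:local} applies. It gives
\[\EE_\QQ\,q^{-\Delta}\le\sum_{h\ge0}q^h\mathcal N_{h+1}\le K.\]
Write $t=q^b$ with $b>0$. By \eqref{e:Delta} and Jensen's inequality,
\[
\frac{\psi_{A,C}(\sM_\sigma)}{\Phi^\circ(\sigma)}=\EE_\QQ\bigl[(q^{-\Delta})^{-b}\bigr]\ge\bigl(\EE_\QQ\,q^{-\Delta}\bigr)^{-b}\ge K^{-b}.\qedhere
\]
\end{proof}

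\subsection{Proof of Theorem \ref{t:comp}}\label{s:concl}
For $A,C>0$ and large $n$, Propositions \ref{p:BD}, \ref{p:shock} and \ref{p:fan} give $\Phi(\sigma)\asymp\Phi^\circ(\sigma)$ for every $\sigma$. In particular $Z>0$. We normalize, take block sums and apply Proposition \ref{p:stat}. The statement about shocks follows in the same way from Proposition \ref{p:shock} and \eqref{e:chi}.

Corollary \ref{c:asep} follows from Remark \ref{r:asep}. Small $N$ only affect the constant there, since both processes are irreducible. \qed

We also record the size of the normalization.

\begin{lemma}\label{l:Z}
Let the parameters be admissible and put $\bar Z=Z/\prod_k(\hat u_k+\hat z_*)$. For large $n$ we have $\bar Z>0$ and $\log\bar Z=o(n)$. If $z_*>1$ then $\bar Z\ge c$, and on the coexistence line $\bar Z\asymp n$.
\end{lemma}
\begin{proof}
For $AC>1$ we have just shown that
\[Z\asymp\sum_{j=0}^n\prod_{k\le j}(\hat u_k+\hat C)\prod_{k>j}(\hat u_k+\hat A),\]
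and in this case $\max(\hat A,\hat C)=\hat z_*$. For $AC=1$, Lemma \ref{l:basic}(3) gives $\bar Z=(BD)_\infty$.

For $AC<1$ we use \cite[Theorem 1]{BW17} (see also \cite[Sections 3.1--3.2]{Y23}) and the uniqueness given by \eqref{e:poly}. They show that $\phi(F(\bd+\be))=(ABCD)_\infty\EE F(2Y)$ for every polynomial $F$, where $Y$ has the Askey--Wilson law with parameters $A,B,C,D,q$. The support of $2Y$ lies in $[-2,\hat z_*]$ and contains $\hat z_*$, which is an atom if $z_*>1$. The claims follow on taking $F(y)=\prod_k(\hat u_k+y)$.
\end{proof}

Thus $\Phi/Z$ induces $\mu_\hP$ for all admissible parameters and all large $N$. It is a positive measure, by Proposition \ref{p:BD} if $AC>0$ and by Lemma \ref{l:basic}(1) if $AC=0$.

\section{Density profile and fluctuations}\label{sec:4}
Sections \ref{s:HD}, \ref{s:coex} and \ref{s:MC} prove the three parts of Theorem \ref{t:fluc}, and Section \ref{s:pdens} deduces Theorem \ref{t:dens}.

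We write $\Phi^{A,C}_{(i,j]}$ for the signed measure $\sigma\mapsto\phi_{A,B,C,D}(\sM_{(i,j]})$ on the sites in $(i,j]$, and $\|\cdot\|$ for the $\ell^1$ norm. Lemma \ref{l:basic}(3) says that
\begin{equation}\label{e:peel}
\Phi^{A,C}_{(i,j]}=(\hat u_j+\hat A)\,\Phi^{A,C}_{(i,j-1]}\otimes\nu^A_{(j-1,j]}+\Phi^{qA,C}_{(i,j-1]}\otimes\mathsf b,
\end{equation}
where $\mathsf b(0)=\gamma_0$ and $\mathsf b(1)=-AB\gamma_0$. By reflection there is a similar identity at the left end, involving $\nu^{1/C}$ and $\Phi^{A,qC}$. Iterating these identities gives a signed version of the shock measure expansions known for open ASEP when $AC\in\{q^{-1},q^{-2},\dots\}$ \cite{MS,Sch}.

\subsection{The high and low density phases}\label{s:HD}
\begin{lemma}\label{l:norm}
Let $A,C\ge0$, $B,D\in(-1,0]$ and $z>\max(1,A,C)$. Then $\|\Phi^{A,C}_{(0,n]}\|\le K\prod_{k\le n}(\hat u_k+\hat z)$. Admissibility is not required.
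\end{lemma}
\begin{proof}
If $A,C<1$, then $\sum|w_k|<\infty$ and $\sup_l|r_l(A,B)|<\infty$. So \eqref{e:fock} gives $|\phi(X_S)|\le K$ for all words. The bound follows from \eqref{e:expand}, since $\sum_{\sigma,\xi}\omega=\prod_k(\hat u_k+2)$.

In general we use induction on the total number of multiplications by $q$ needed to bring $A$ and $C$ below $1$. By reflection we may assume $A\ge1$, so that $\hat A<\hat z$. Put $x_n=\|\Phi^{A,C}_{(0,n]}\|/\prod_{k\le n}(\hat u_k+\hat z)$. Then \eqref{e:peel} and the induction hypothesis give $x_n\le\theta x_{n-1}+K$. Hence $x_n$ is bounded.
\end{proof}

Let $A>\max(1,C)$. Put $\bar\Phi_j=\Phi^{A,C}_{(0,j]}/\prod_{k\le j}(\hat u_k+\hat A)$, and let $\bar Z_j$ be its total mass. Apply Lemma \ref{l:norm} to $(qA,C)$ with $\max(1,qA,C)<z<A$. Then \eqref{e:peel} gives $\|\bar\Phi_j-\bar\Phi_{j-1}\otimes\nu^A_{(j-1,j]}\|\le K\theta^j$. Summing over $j>m$,
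\[
\|\bar\Phi_n-\bar\Phi_m\otimes\nu^A_{(m,n]}\|\le K\theta^m,\qquad|\bar Z_n-\bar Z_m|\le K\theta^m.
\]
By Lemma \ref{l:Z}, $\bar Z_n\ge c$ for large $n$. So the marginal of $\Phi/Z$ on $(m,n]$ is within $K\theta^m$ of $\nu^A_{(m,n]}$. This is the total variation bound of Theorem \ref{t:fluc}, with small $N$ absorbed into $K$.

Under $\nu^A$ the $\tau_i$ are independent and bounded, and $\frac1N\sum_{i\le Nx}\operatorname{Var}\tau_i\to V_A(x)$ by \eqref{e:shape}. Hence $\zeta_N\Rightarrow\BB\circ V_A$ under $\nu^A$, by the invariance principle for triangular arrays. Taking $m=\lfloor N^{1/4}\rfloor$ transfers this limit to the stationary measure.

The low density phase follows by reflection. At $A=C=1$ we have $\Phi/Z=\nu^1$, by Lemma \ref{l:basic}(3). This proves part (1).

\subsection{The coexistence line}\label{s:coex}
Let $A=C>1$, and define $\bar\Phi_j$ and $\bar Z_j$ as above. Iterate \eqref{e:peel} on its first term. Then expand each resulting factor $\Phi^{qA,C}_{(0,j-1]}$ from the left in the same way. We obtain
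\begin{equation}\label{e:decomp}
\bar\Phi_n=\phi(1)\,\nu^A+\sum_{0\le i<j\le n}\nu^{1/A}_{(0,i]}\otimes\Theta_{i,j}\otimes\nu^A_{(j,n]},
\end{equation}
where
\[
\Theta_{i,j}=\prod_{i<k\le j}(\hat u_k+\hat A)^{-1}\times
\begin{cases}\phi_{qA,B,C,D}(1)\,\mathsf b,&j=i+1,\\
\mathsf b'\otimes\Phi^{qA,qC}_{(i+1,j-1]}\otimes\mathsf b,&j>i+1,\end{cases}
\]
and $\mathsf b'$ is a fixed signed measure on one site. The measure $\Theta_{i,j}$ depends on the path only through $u_{i+1},\dots,u_j$. Lemma \ref{l:norm} with $\max(1,qA)<z<A$ gives $\|\Theta_{i,j}\|\le K\theta^{j-i}$.

Let $\vartheta_{i,j}$ be the total mass of $\Theta_{i,j}$. By \eqref{e:decomp} we have $\bar Z_j-\bar Z_{j-1}=\sum_{i<j}\vartheta_{i,j}$, which is bounded. We claim that
\begin{equation}\label{e:linear}
\bar Z_j=c_0j+O(1)
\end{equation}
for some $c_0>0$, uniformly over paths.

For the horizontal path the $u_k$ are $I$-periodic, so $\vartheta_{i+I,j+I}=\vartheta_{i,j}$. The exponential decay then gives \eqref{e:linear} for some real $c_0$, and $c_0>0$ by Lemma \ref{l:Z}. For any path, the numbers $\hat u_k$ in one block are the numbers $\hat u$, $u\in\hU$. So $\bar Z_j$ does not depend on the path when $I$ divides $j$. Since the increments of $\bar Z_j$ are bounded, \eqref{e:linear} follows.

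Consider a term of \eqref{e:decomp} with $j-i$ fixed and $j/n\to y$, and fix the bits in $(i,j]$. The other bits are independent. The walk that defines $k_N$ has bounded steps. Its drift is at most $-c$ to the left of these sites and at least $c$ to their right. By Hoeffding's inequality, $k_N-j/I$ is tight. The invariance principle then gives $(k_N/N,\zeta_N)\Rightarrow(y,\BB\circ V^y)$ under this product measure.

Let $F$ be bounded and continuous, and put $f(y)=\EE F(y,\BB\circ V^y)$. This function is continuous. The convergence just proved holds along every subsequence on which $j/n$ converges. So, for fixed $j-i$, the integral of $F(k_N/N,\zeta_N)$ against the $(i,j)$ term equals $\vartheta_{i,j}f(j/n)+o(1)$, uniformly in $j$. The terms with $j-i>l$ have total norm at most $Kn\theta^l$. Therefore
\[
\EE F(k_N/N,\zeta_N)=\frac1{\bar Z_n}\sum_{j=1}^n(\bar Z_j-\bar Z_{j-1})f(j/n)+o(1).
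\]
The weights on the right have bounded total variation. By \eqref{e:linear}, their sum over $j\le yn$ tends to $y$. So the right side tends to $\int_0^1f(y)\,dy$. This proves part (2).

\subsection{The maximal current phase and its boundary}\label{s:MC}
By reflection we may assume $C<1$ and $A\le1$. Then \eqref{e:fock} applies. Its boundary weights may change sign, and we handle this with a Doob transform.

\emph{Step 1: $q$-Hermite polynomials.} Let
\[H_k(\varphi)=r_k(e^{\ii\varphi},e^{-\ii\varphi})=\sum_{l=0}^k\binom kl_qe^{\ii(2l-k)\varphi},\qquad H_k=H_k(0).\]
By \eqref{e:RS}, the column vector $(H_k(\varphi))_k$ is an eigenvector of $\bd+\be$ with eigenvalue $2\cos\varphi$. The coefficients $\binom kl_q$ are positive and bounded, and they tend to $1/(q)_\infty$ as $l,k-l\to\infty$. Hence $H_k\sim k/(q)_\infty$ and
\begin{equation}\label{e:sinc}
|H_k(\varphi)|\le H_k,\qquad\frac{H_k(y/\sqrt N)}{H_k}\to\frac{\sin ry}{ry}\quad\text{if }k/\sqrt N\to r\ge0,
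\end{equation}
where the limit is read as $1$ for $r=0$.

The $H_k(\varphi)$ are orthogonal on $[0,\pi]$ for the weight $\frac{(q)_\infty}{2\pi}|(e^{2\ii\varphi})_\infty|^2$, with squared norms $(q)_k$ \cite[Section 13.1]{Ism}. Together with \eqref{e:mehler} this gives
\begin{equation}\label{e:int}
r_k(A,B)=\int_0^\pi H_k(\varphi)f(\varphi)\,d\varphi,\qquad
f(\varphi)=\frac{(q,AB)_\infty}{2\pi}\left|\frac{(e^{2\ii\varphi})_\infty}{(Ae^{\ii\varphi},Be^{\ii\varphi})_\infty}\right|^2.
\end{equation}
The case $A=1$ follows by dominated convergence, since $|1-e^{\ii\varphi}|\le2|1-Ae^{\ii\varphi}|$. The function $f$ is bounded. As $\varphi\to0$ we have $f(\varphi)\sim c_1\varphi^a$ with $c_1>0$, where $a=2$ if $A<1$ and $a=0$ if $A=1$.

Put $T_i=(\hat u_i+\bd+\be)/(\hat u_i+2)$ and $|V\rangle=(r_l(A,B))_l$. By \eqref{e:int}, $\langle k|T_{m+1}\cdots T_n|V\rangle=H_k\,g_m(k)$, where
\begin{equation}\label{e:gm}
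g_m(k)=\int_0^\pi\frac{H_k(\varphi)}{H_k}\prod_{m<i\le n}\frac{\hat u_i+2\cos\varphi}{\hat u_i+2}\,f(\varphi)\,d\varphi.
\end{equation}
Fix $x\in[0,1)$ and let $m=I\lceil xN\rceil$. The product in \eqref{e:gm} lies in $[0,e^{-c(n-m)\varphi^2}]$. At $\varphi=y/\sqrt N$ it tends to $e^{-v(1-x)y^2}$. By \eqref{e:sinc}, $N^{(a+1)/2}g_m(k)$ is bounded uniformly in $k$ and $N$. Moreover, if $k/\sqrt N\to r$, then
\begin{equation}\label{e:Gamma}
N^{(a+1)/2}g_m(k)\to c_1\Gamma_x(r),\qquad\Gamma_x(r)=\int_0^\infty\frac{\sin ry}{ry}\,e^{-v(1-x)y^2}y^a\,dy.
\end{equation}

\emph{Step 2: convergence on $[0,x]$.} Under $\mathbb P_k$, sample the pairs $(\sigma_i,\xi_i)$ in turn. If $k+S_{i-1}=l$, the values $(0,0)$, $(1,1)$, $(1,0)$, $(0,1)$ have respective probabilities
\[
\frac{u_i}{\hat u_i+2},\qquad\frac{u_i^{-1}}{\hat u_i+2},\qquad\frac{H_{l+1}}{(\hat u_i+2)H_l},\qquad\frac{(1-q^l)H_{l-1}}{(\hat u_i+2)H_l}.
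\]
These sum to one by \eqref{e:RS}. For a function $F$ of $\sigma_1,\dots,\sigma_m$, formulas \eqref{e:fock} and \eqref{e:expand} give its stationary expectation as
\begin{equation}\label{e:doob}
\EE F=\frac{\sum_kw_kH_k\,\EE_k\bigl[F\,g_m(k+S_m)\bigr]}{\sum_kw_kH_k\,g_0(k)}.
\end{equation}
Here $\sum|w_k|H_k<\infty$, and $\sum w_kH_k=(CD)_\infty/(C,D)_\infty^2>0$ by \eqref{e:mehler}.

Under $\mathbb P_k$ the variables $\eta_i=\sigma_i+\xi_i$ are independent and $\mathrm{Binomial}(2,1/(1+u_i))$. The walk $k+S$ moves exactly when $\eta_i=1$. Its successive positions form a nearest-neighbour chain on $\{0,1,\dots\}$ that is independent of $\eta$ and steps up from $l$ with probability $H_{l+1}/(2H_l)$. By \eqref{e:RS},
\[H_{l+1}-H_l=H_l-H_{l-1}+q^lH_{l-1}.\]
So the increments of $H_l$ converge, and the probability of stepping up is $\frac12+\frac1{2l}+o(1/l)$. By Lamperti's invariance principle \cite{Lam}, an irreducible nearest-neighbour chain with this property converges under diffusive scaling to the three-dimensional Bessel process $R$ started at $0$.

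The number of moves in the first $yN$ blocks is $2vyN+o(N)$, uniformly in $y$, in probability. The variance of $\sum\eta_i$ over one block is also $2v$. Since $\sigma_i=\frac12(\eta_i+S_i-S_{i-1})$, we get $\zeta_N\Rightarrow\sqrt{v/2}\,(\BB+R)$ under $\mathbb P_k$, jointly with $S_m/\sqrt N\Rightarrow\sqrt{2v}\,R_x$. Here $\BB$ and $R$ are independent.

Now apply \eqref{e:Gamma} and dominated convergence in \eqref{e:doob}. Under the stationary measure, $\zeta_N\Rightarrow\sqrt{v/2}\,(\BB+\XX)$ in $C[0,x]$, where the law of $\XX$ has density $\Gamma_x(\sqrt{2v}R_x)/\Gamma_0(0)$ with respect to that of $R$. This density equals
\[
(1-x)^{-3/2}e^{-R_x^2/(2(1-x))}\quad\text{if }a=2,\qquad\qquad
\frac{\sqrt{\pi/2}}{R_x}\operatorname{erf}\Bigl(\frac{R_x}{\sqrt{2(1-x)}}\Bigr)\quad\text{if }a=0.
\]
The first is the density on $[0,x]$ of the Bessel bridge from $0$ to $0$, which is the Brownian excursion. The second equals $\EE[\sqrt{\pi/2}\,R_1^{-1}\mid R_x]$, which is the density of the meander by Imhof's relation \cite{Imh}.

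\emph{Step 3: the right end.} It remains to show that the oscillation of $\zeta_N$ on $[x,1]$ tends to $0$ in probability as $N\to\infty$ and then $x\to1$. If $A<1$, this follows from Step 2 for the reflected system.

Let $A=1$ and $m=I\lceil N/2\rceil$, and let $E$ be an event determined by $\sigma_{m+1},\dots,\sigma_n$. The entries of $|V\rangle$ are bounded, and those of $\bd$ and $\be$ lie in $[0,1]$. The denominator in \eqref{e:doob} is of order $N^{-1/2}$. By \eqref{e:fock} and \eqref{e:expand}, the stationary probability of $E$ is therefore at most
\[
K\sqrt N\,\nu^1(E)\sum_k|w_k|\,\langle k|T_1\cdots T_m|\mathbf 1\rangle,
\]
where $|\mathbf 1\rangle=(r_l(1,0))_l$ is the all-ones vector. As in \eqref{e:gm}, formula \eqref{e:int} with $(A,B)=(1,0)$ gives $\langle k|T_1\cdots T_m|\mathbf 1\rangle\le KH_kN^{-1/2}$. So $E$ has probability at most $K\nu^1(E)$. Kolmogorov's maximal inequality under $\nu^1$ now bounds the oscillation. This proves part (3) and completes the proof of Theorem \ref{t:fluc}. \qed

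\subsection{Proof of Theorem \ref{t:dens}}\label{s:pdens}
We have $h_N(k/N)=\frac1N\sum_{i\le k}\varrho_i(z_i)+N^{-1/2}\zeta_N(k/N)$. The convergence of $h_N$ thus follows from Theorem \ref{t:fluc} and \eqref{e:shape}. Since $h_N(1)$ is bounded, its expectation converges too. Off the coexistence line the limit is $\fh_{z_0}(1)=\bar\varrho(z_0)$.

On the line, the identity $G(1/y)=I-G(y)$ gives $\fh_A'-\fh_{1/A}'=G(A\kappa)-G(\kappa/A)$, which is constant. So $h_N(1)$ converges in distribution to $U\bar\varrho(1/A)+(1-U)\bar\varrho(A)$, whose mean is the stated value.

These limits depend on the shape only through $\bar\lambda$. Passing to subsequences therefore removes assumption \eqref{e:shape} from the statement about the mean. \qed

\section{Large deviations: Proof of Theorem \ref{t:ldp}}\label{sec:5}
For $A,C>0$ the comparison theorem reduces the problem to the two-layer measure, which we treat in Section \ref{s:pos} as in \cite{BZ}. Section \ref{s:axes} reaches the axes by approximation.

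\subsection{The case $AC>0$}\label{s:pos}
Under $\nu^1$, for every step function $t$, \eqref{e:shape} gives
\[
\frac1N\log\EE\exp\Bigl(N\int_0^1t\,dh_N\Bigr)\to\int_0^1P(x,t(x))\,dx.
\]
The limit is finite and smooth in the values of $t$. On $\mathcal H$, the topologies of pointwise and uniform convergence agree. By the G\"artner--Ellis and Dawson--G\"artner theorems \cite{DZ}, $h_N$ satisfies under $\nu^1$ the large deviation principle with rate function
\[\mathcal L(f)=\sup_t\int_0^1\bigl(tf'-P(x,t)\bigr)dx=\int_0^1L(x,f')\,dx.\]

Let $g_N$ be the height function of $\xi$. The summand in \eqref{e:two} equals
\[
\nu^1(\sigma)\,\nu^1(\xi)\,e^{N\Psi(h_N-g_N)+O(1)}\prod_k(\hat u_k+2),\qquad\Psi(f)=f(1)\log A-\log(AC)\min f.
\]
The functional $\Psi$ is continuous. We apply Varadhan's lemma and the contraction principle, and then use $\Phi\asymp\Phi^\circ$ and Lemma \ref{l:Z}. This gives the large deviation principle for the stationary measure, with rate function
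\begin{equation}\label{e:rate}
\mathcal L(f)+\inf_{g\in\mathcal H}\bigl(\mathcal L(g)-\Psi(f-g)\bigr)+\sum_{u\in\hU}\log\frac{\hat u+\hat z_*}{\hat u+2}.
\end{equation}

To identify it, note that $\int t_yf'=f(1)\log A-\log(AC)f(y)$. Also, for bounded $t$, Legendre duality gives
\[\inf_{g\in\mathcal H}\Bigl(\mathcal L(g)+\int_0^1tg'\,dx\Bigr)=-\int_0^1P(x,-t(x))\,dx.\]
If $AC\ge1$, then $\Psi(f)=\max_y\int t_yf'$. Exchanging the two infima turns \eqref{e:rate} into $\min_y\mathcal J(f,t_y)$.

If $AC<1$, then $\Psi(f)=\min_y\int t_yf'=\min_{t\in\mathcal T}\int tf'$, since $\mathcal T$ is the closed convex hull of the $t_y$ in $L^1$. The set $\mathcal T$ is compact. The expression $\mathcal L(g)+\int t(g'-f')$ is convex and lower semicontinuous in $g$, and affine and continuous in $t$. The minimax theorem turns \eqref{e:rate} into $\sup_{t\in\mathcal T}\mathcal J(f,t)$.

\subsection{The case $AC=0$}\label{s:axes}
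Define $A_\varepsilon,C_\varepsilon$ by replacing each vanishing parameter among $A,C$ with a small $\varepsilon>0$. Then $A_\varepsilon C_\varepsilon<1$, and $z_*$ is unchanged. Let $\Phi^\circ_\varepsilon$ and $\mathcal I_\varepsilon$ be the corresponding weight \eqref{e:two} and rate function. By definition, $\mathcal I_\varepsilon\uparrow\mathcal I$ as $\varepsilon\downarrow0$. By Section \ref{s:pos} and Lemma \ref{l:Z}, the measures $\Phi_\varepsilon^\circ/Z$ satisfy the large deviation bounds with rate function $\mathcal I_\varepsilon$.

\emph{Upper bound.} Proposition \ref{p:BD}, the monotonicity of $\psi$ and \eqref{e:easy} give $\Phi\le K\Phi^\circ_\varepsilon$. So the upper bound holds with every $\mathcal I_\varepsilon$. These functions are lower semicontinuous and $\mathcal H$ is compact. Hence $\inf_F\mathcal I_\varepsilon\uparrow\inf_F\mathcal I$ for every closed set $F$, and the upper bound holds with $\mathcal I$.

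\emph{Lower bound.} Fix an integer $l\ge1$. Obtain $\sigma^*$ from $\sigma$ by setting the first $l$ bits to $1$ if $C=0$, and the last $l$ bits to $0$ if $A=0$. We claim that
\begin{equation}\label{e:star}
\Phi(\sigma^*)\ge c_{l,\varepsilon}\Bigl(\frac{1-q^l}{1+\varepsilon/s}\Bigr)^n\Phi^\circ_\varepsilon(\sigma).
\end{equation}

By reflection we may assume $C=0$. Write $X\succeq Y$ if $X-Y\in\mathcal C$. By Lemma \ref{l:basic}(1), $\phi$ is monotone for this order. From \eqref{e:tilde} we have $\td\,\te\succeq(q\te+(1-q)s)\td$. Iterating,
\[
\td^l\te^a\succeq\bigl(q^l\te+(1-q^l)s\bigr)^a\td^l\succeq\bigl((1-q^l)s\bigr)^a\td^l.
\]
By reflection, $\td^b\te^l\succeq((1-q^l)s)^b\te^l$. Let $l'=l$ if $A=0$, and $l'=0$ otherwise. Then
\[
\phi(\td^l\te^a\td^b\te^{l'})\ge c_l\,(1-q^l)^{a+b}s^a(s+A)^b.
\]
For $A=0$ this uses $\phi(\td^l\te^l)>0$. For $A>0$ it uses $\inf_b\bar m_{0,b}>0$, which follows from Lemmas \ref{l:mab}(2) and \ref{l:basic}(1).

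Put $X=\sM_{(l,n-l']}$, so that $\sM_{\sigma^*}\succeq\td^lX\te^{l'}$. Expanding $X$ as in \eqref{e:g} gives
\[
\Phi(\sigma^*)\ge c_l(1-q^l)^n\psi_{A,0}(X)\ge c_l(1-q^l)^n(1+\varepsilon/s)^{-n}\psi_{A_\varepsilon,C_\varepsilon}(X).
\]
Adding a site at either end changes $\Phi^\circ_\varepsilon$ by a bounded factor. So Proposition \ref{p:fan} gives $\psi_{A_\varepsilon,C_\varepsilon}(X)\ge c_{l,\varepsilon}\Phi_\varepsilon^\circ(\sigma)$, and \eqref{e:star} follows.

The map $\sigma\mapsto\sigma^*$ is at most $4^l$-to-one and moves $h_N$ by at most $2l/N$. Hence, for an open set $O\subset\mathcal H$ and $f\in O$,
\[
\liminf_{N\to\infty}\frac1N\log\mu_{\hP^N}(h_N\in O)\ge-\mathcal I_\varepsilon(f)+I\log\frac{1-q^l}{1+\varepsilon/s}.
\]
Since $\mathcal I_\varepsilon\le\mathcal I$, letting $l\to\infty$ and $\varepsilon\to0$ completes the proof. \qed

\begin{remark}\label{r:axes}
Theorem \ref{t:comp} can fail on the axes. Take $B=C=0$ and $-s<D<0$, and read $0^0=1$ in \eqref{e:two}. By \eqref{e:bdry}, the empty configuration has $\Phi=\prod_k(u_k+D)$, whereas $\Phi^\circ=\prod_ku_k$. Moreover $\sum_\sigma\Phi^\circ\le\sum_\sigma\Phi_\varepsilon^\circ=Ze^{o(n)}$. So the ratio $\mu_\hP/\mu_\hP^\circ$ is exponentially small at this configuration.
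\end{remark}

\end{document}
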